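\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CR}{C_{\mathrm{RP}}}
\newcommand{\CC}{C_{\mathrm{CP}}}

\title{Sharp Inverse Theorems for Distributed Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How tightly do the persistence diagrams of small subsets control the geometry of a metric space? Solomon, Wagner, and Bendich showed that if a map changes the $m$-skeleton persistence of suitable subsets of sizes $k-m-1,\dots,k$ by at most $\epsilon$, then it changes distances by at most $112k^2\epsilon$ in the Rips case and $O(k^{m+1})\epsilon$ in the \v{C}ech case. We determine the order of the optimal constants. For Rips persistence the constant lies between $(k-m)^2/16$ and $8(k-m)^2$ for all $k>m\ge 1$, and it is $k^2/2+O(k)$ when $m=1$. For \v{C}ech persistence it has order $k^{m+1}$ for each fixed $m$, even for point clouds in $\R^{m+1}$. We also show that these barriers can be passed by using more subsets. If the space has at least $2k$ points and $k\ge 2m+2$, then the subsets of size exactly $k$ give a Rips constant of $16k$ and a \v{C}ech constant of $O_m(k^m)$, with no further hypothesis.
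\end{abstract}

\section{Introduction}

A topological summary of a data set is easiest to interpret when one knows how much geometry it remembers. A single persistence diagram remembers little, since very different spaces can share it. \emph{Distributed persistence}, introduced by Solomon, Wagner, and Bendich \cite{SWB}, records instead the diagrams of many small labeled subsets. Their main theorem says that this invariant has a Lipschitz inverse. The Lipschitz constant measures how much geometric error can hide behind a given topological error, and the bound they prove for it grows with the subset size $k$. This leaves open whether the growth belongs to the invariant or to the proof. Writing $m$ for the dimension of the skeleton used, we show that:
\begin{enumerate}
\item The optimal Rips constant is $\Theta((k-m)^2)$, uniformly over all $k>m\geq 1$ (Theorem \ref{thm:rips}). It is governed by the smallest subsets used rather than the largest.
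\item For $m=1$ the optimal constant lies between $\binom{k-2}{2}$ and $\binom k2+1$ (Theorem \ref{thm:graph}).
\item The optimal \v{C}ech constant is $\Theta_m(k^{m+1})$ (Theorem \ref{thm:cech}).
\item A supply of $t$ spare points lowers the Rips constant to $\Theta((k-m)^2/(t+1))$ for $t\le k-m-5$ (Theorem \ref{thm:slack}). In very large spaces it is at most $14$ (Proposition \ref{prop:ramsey}).
\item Without spare points the range of subset sizes cannot be shortened (Corollary \ref{cor:closure}). With them, a single size suffices and the Rips constant is linear in $k$ (Theorem \ref{thm:single}).
\end{enumerate}

\section{The Inverse Stability Problem}

Fix integers $k>m\ge1$, and put
\[
s=k-m-1,\qquad S(n,h)=\binom n2+\binom n3+\dots+\binom n{h+1}.
\]
Let $\lambda$ be Rips persistence (RP) or \v{C}ech persistence (CP), and let $\lambda^m$ be the persistence of the $m$-skeleton. Consider a map $\phi:Z\to Y$ between metric spaces, a subspace $X\subseteq Z$, and a collection $\Gamma$ of finite subsets of $Z$ such that
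\begin{equation}\label{eq:hyp}
d_B\bigl(\lambda^m(T),\lambda^m(\phi(T))\bigr)\le\epsilon
\end{equation}
for every $T\in\Gamma$. The \emph{distortion} of $\phi$ on $X$ is the supremum of $|d_Z(x,y)-d_Y(\phi(x),\phi(y))|$ over $x,y\in X$. A map of distortion at most $\delta$ is called a $\delta$-quasi-isometry in \cite{SWB}.

\begin{definition}
Let $t\ge0$. A \emph{block} is a set $U\subseteq Z$ of $k+t$ points, all of whose subsets of sizes $s,\dots,k$ belong to $\Gamma$. We say that $\Gamma$ has \emph{slack} $t$ if every pair of points of $X$ lies in a block. Let $C_\lambda(k,m,t)$ be the least $C$ such that slack $t$ and \eqref{eq:hyp} always force distortion at most $C\epsilon$ on $X$. We write $C_\lambda(k,m)=C_\lambda(k,m,0)$.
\end{definition}

The constant $C_\lambda(k,m,t)$ is nonincreasing in $t$. Slack $0$ is what the covering and closure properties of \cite{SWB} provide, and the main theorem of that paper reads
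\begin{equation}\label{eq:old}
\CR(k,m)\le112k^2,\qquad \CC(k,m)\le224\,S(k,m).
\end{equation}
In all of our examples $\phi$ is a bijection and $X=Z$, so the lower bounds below apply to that theorem as it is stated. We address three questions.

\begin{problem}\label{prob:one}
What are the true orders of $\CR(k,m)$ and $\CC(k,m)$?
\end{problem}
\begin{problem}\label{prob:two}
How much smaller is the constant when $\Gamma$ is richer, for instance when it contains all subsets of the allowed sizes?
\end{problem}
\begin{problem}\label{prob:three}
Are $m+2$ different subset sizes needed?
\end{problem}

\subsection{Case Study: A Hidden Edge}
For $m=1$ the diagrams list the edge lengths, without saying which edge has which length. Suppose the lengths are $M,M+1,\dots,M+L-1$, and stretch the shortest edge to length $M+L$. That edge has changed by $L$, but each entry of the sorted list has changed by only $1$. The other edges have hidden the motion, and there are quadratically many of them. To expose it, one can pass to a subset that omits some of the hiding edges. Our upper bounds come from finding such a subset, and our lower bounds from arranging that $\Gamma$ contains none.

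\section{Prior Work on Distributed Topology}

The closest work is \cite{SWB}. From it we take the idea of recovering an edge by inclusion-exclusion of Euler characteristics. The authors of \cite{SWB} make the Euler characteristics agree by rounding the filtrations. We work at a single scale far from all filtration values, which is a local form of the same idea. For $m=1$ they also give a bound linear in $k$, assuming that $\phi$ is known to nearly preserve distances on a set of landmarks. Both bounds are restated in \cite{WSB}, where they motivate a dimensionality reduction method. We know of no later improvement of \eqref{eq:old}, and of no earlier lower bounds.

Unlabeled diagrams of subsamples are studied by Blumberg et al.\ \cite{BGMP}, Chazal et al.\ \cite{CFL}, G\'omez and M\'emoli \cite{GM}, and Bleher et al.\ \cite{BGMNO}. These papers concern forward stability, sampling, and particular spaces, rather than inverse Lipschitz bounds.

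Several of our tools are classical. Lemma \ref{lem:small} is a form of the Erd\H{o}s--Gallai bound for graphs that are critical with respect to vertex covers \cite{EG}, which we derive from a lemma of Hajnal \cite{Haj}. The use of inclusion matrices for reconstruction goes back to Pouzet \cite{Pou}, and the case $m=1$ of Lemma \ref{lem:single} is known in that literature; see \cite{DLPS}. The Rips examples use the familiar degree-preserving switch along a $4$-cycle.

\section{Background}

We refer to \cite{EH} for persistent homology, and fix our conventions here. The Rips filtration assigns to a simplex its diameter. The \v{C}ech filtration assigns twice the infimal radius of a ball containing it, with balls taken in a fixed Euclidean or geodesic ambient space. Either way we obtain a monotone function $f$ that vanishes on vertices and gives each edge its length. For a finite set $T$, let
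\[
K_f(T,r)=\{\sigma\subseteq T:\ \dim\sigma\le m,\ f(\sigma)\le r\}.
\]
Then $\lambda^m(T)$ consists of the barcodes of this filtration in all degrees, over a fixed field. The inequality $d_B\le\epsilon$ means that in each degree there is a partial matching in which matched endpoints differ by at most $\epsilon$ and unmatched bars have length at most $2\epsilon$. Every bar in degree $m$ is infinite, and there are $\binom{|T|-1}{m+1}$ of them.

Let $h=1$ for RP and $h=m$ for CP. Then each simplex of dimension between $1$ and $m$ has the same value as one of its faces of dimension between $1$ and $h$. For CP with $Z,Y\subseteq\R^d$ we may take $h=\min(m,d)$, because a smallest enclosing ball is determined by at most $d+1$ points.

We use three results from combinatorics.
\begin{itemize}
\item (Hajnal \cite{Haj}; see also \cite{LM}.) In a finite graph with clique number $\omega$, the union and the intersection of all maximum cliques have sizes summing to at least $2\omega$.
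\item (Gottlieb \cite{Got}, Kantor \cite{Kan}.) Let $j\le k\le |T|-j$. If a real function on the $j$-subsets of $T$ sums to zero inside every $k$-subset, then it is zero.
\item (Ramsey; see \cite{GRS}.) If the pairs in a set of size $c^{ck}$ are colored with $c\geq 2$ colors, then some $k$-subset is monochromatic.
\end{itemize}

\section{Theoretical Results}

\subsection{Quiet Windows}\label{sec:windows}

We first set up the notation for all of the upper bounds. Let $U\subseteq Z$ have $k+t$ points, suppose \eqref{eq:hyp} holds for its $k$-subsets, and fix a pair $e=\{x,y\}\subseteq U$. We may assume $\epsilon>0$, as the case $\epsilon=0$ follows by a limit. If $k=m+1$ and $U$ is a block, then $e\in\Gamma$, and the degree $0$ barcode shows that its length changes by at most $2\epsilon$. All of our upper bounds are at least $2$, so we assume $k\ge m+2$.

Counting the infinite bars in degree $m$ now shows that $\phi$ is injective on each $k$-subset of $U$, and hence on $U$. We therefore have two filtrations $f$ and $g$ on the simplices of $U$, one from $Z$ and one pulled back from $Y$. Exchanging them if necessary, write
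\[
a=f(e)\le g(e)=b.
\]
Our task is to bound $b-a$.

\begin{definition}
A \emph{window} is an interval $(a+2(i-1)\epsilon,\ a+2i\epsilon]$, where $i\ge1$ is an integer with $a+2i\epsilon<b$. A set $T\subseteq U$ is \emph{quiet} in a window if no simplex in $T$ of dimension at most $m$ has its $f$-value or its $g$-value there.
\end{definition}

\begin{lemma}\label{lem:quiet}
If $T$ satisfies \eqref{eq:hyp} and is quiet in a window with midpoint $r$, then $\chi(K_f(T,r))=\chi(K_g(T,r))$.
\end{lemma}
\begin{proof}
A bar of $f$ containing $r$ begins at or before $r-\epsilon$ and ends after $r+\epsilon$. It is therefore matched, and its partner contains $r$. The same holds for $g$, so the Betti numbers at $r$ agree.
\end{proof}

\begin{lemma}\label{lem:count}
Let $e\subseteq V\subseteq U$, and let $j\ge0$ be an integer. If
\[
b-a>\Bigl(\frac{4S(|V|,h)}{j+1}+2\Bigr)\epsilon,
\]
then we can delete at most $j$ points of $V\setminus e$ from $V$ to obtain a set that is quiet in some window.
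\end{lemma}
\begin{proof}
There are at least $(b-a)/(2\epsilon)-1>2S(|V|,h)/(j+1)$ windows, and they are disjoint. The simplices in $V$ of dimensions $1,\dots,h$ have $2S(|V|,h)$ values under $f$ and $g$, counted with multiplicity. So some window contains at most $j$ of these values. None belongs to $e$, so each simplex involved has a vertex outside $e$. Delete one such vertex from each.
\end{proof}

The next definition describes the sets that leave enough room for inclusion-exclusion.

\begin{definition}
A set $V$ with $e\subseteq V\subseteq U$ is \emph{$p$-roomy} if $|V\setminus\sigma|\ge p$ for every simplex $\sigma$ with $e\subseteq\sigma\subseteq V$, $\dim\sigma\le m$, and $f(\sigma)<b-\epsilon$.
\end{definition}

Every set of at least $p+m+1$ points containing $e$ is $p$-roomy. Deleting a point outside $e$ from a $p$-roomy set leaves a $(p-1)$-roomy set.

\begin{lemma}\label{lem:roomy}
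If $U$ is a block, then no $s$-roomy set is quiet in a window.
\end{lemma}
\begin{proof}
Suppose that $T$ is $s$-roomy and quiet in a window with midpoint $r$, so that $a<r<b-\epsilon$. If $|T|>k$, replace $T$ by a $k$-subset containing $e$, which is again $s$-roomy and quiet. Let $\sigma$ be a maximal simplex of $K_f(T,r)$ containing $e$. For every $A\subseteq\sigma$ we have $s\le|T\setminus A|\le k$, so Lemma \ref{lem:quiet} applies to $T\setminus A$. On the other hand, exchanging the order of summation gives
\[
\sum_{A\subseteq\sigma}(-1)^{|A|}\chi(K_f(T\setminus A,r))
=\sum_{\tau\in K_f(T,r)}(-1)^{\dim\tau}\sum_{A\subseteq\sigma\setminus\tau}(-1)^{|A|}
=\sum_{\sigma\subseteq\tau\in K_f(T,r)}(-1)^{\dim\tau}.
\]
This is $\pm1$, since $\sigma$ is maximal. The same sum for $g$ is $0$, since $e\notin K_g(T,r)$. This contradicts Lemma \ref{lem:quiet}.
\end{proof}

\subsection{Inverse Stability}

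The lemmas above bound $b-a$ by the number of simplices in a roomy set. For Rips persistence there is a roomy set whose size depends only on $s$ and $t$. We find it using the following lemma.

\begin{lemma}\label{lem:small}
Let $e$ be an edge of a finite graph $G$, and suppose that every clique containing $e$ misses at least $p\geq 0$ vertices of $G$. Then some induced subgraph containing $e$, with at most $2p+2$ vertices, has the same property.
\end{lemma}
\begin{proof}
Let $V$ be a minimal vertex set with the property. We may assume $V\ne e$. By minimality, for each $v\in V\setminus e$ there is a clique in $V$ that contains $e$, avoids $v$, and misses exactly $p$ vertices of $V$. Thus the largest cliques in $V$ containing $e$ have size $|V|-p$, and their intersection is $e$. They are the maximum cliques of the graph induced on $e$ and its common neighbors in $V$. Hajnal's lemma gives $|V|+2\ge2(|V|-p)$.
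\end{proof}

\begin{theorem}\label{thm:upper}
For all $k>m\ge1$ and $t\ge0$,
\[
\CR(k,m,t)\le\frac{2\min\{k+t,\ 2(k-m+t)\}^2}{t+1},\qquad
\CC(k,m,t)\le\frac{4S(k+t,m)}{t+1}+2.
\]
For point clouds in $\R^d$, the term $S(k+t,m)$ may be replaced by $S(k+t,\min(m,d))$.
\end{theorem}
\begin{proof}
Let $U$ be a block containing $e$. Deleting at most $t$ points outside $e$ from an $(s+t)$-roomy set $V$ leaves an $s$-roomy set. By Lemmas \ref{lem:count} and \ref{lem:roomy},
\begin{equation}\label{eq:V}
b-a\le\Bigl(\frac{4S(|V|,h)}{t+1}+2\Bigr)\epsilon .
\end{equation}
The block $U$ is itself $(s+t)$-roomy, which proves the \v{C}ech bounds.

For RP, put $n=\min\{k+t,2(s+t+1)\}$. Since $n\ge t+1$, we have $4\binom n2/(t+1)+2\le2n^2/(t+1)$. It therefore suffices to find an $(s+t)$-roomy set with at most $n$ points. If $n=k+t$, take $U$. Otherwise $m+1=k-s>s+t+2$, so $s\le m+2\le k$, and every $(m+2)$-subset of $U$ lies in $\Gamma$.

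We may assume $b-a>2\epsilon$. Let $G$ be the graph on $U$ whose edges are the pairs with $f<b-\epsilon$; it contains $e$. Suppose that $e$ lies in a clique $T$ of $G$ with $m+2$ vertices. Then $T$ has exactly one bar in degree $m$, which is infinite and begins at the diameter of $T$. This bar begins before $b-\epsilon$ for $f$, and no earlier than $b$ for $g$, contradicting \eqref{eq:hyp}. Hence every clique containing $e$ has at most $m+1$ vertices, and so misses at least $s+t$ points of $U$. Lemma \ref{lem:small} gives an $(s+t)$-roomy set with at most $2(s+t)+2=n$ points.
\end{proof}

\subsection{Optimality}

Our Rips examples are built from weighted graphs. When the edges of a graph are inserted in order of weight, each one either joins two components or closes a cycle. This gives a multiset of \emph{joining weights} and a multiset of \emph{cycle weights}, neither of which depends on how ties are broken.

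\begin{definition}
Two edge weightings of a graph $H$ are \emph{close} on a vertex set $T$ if, in the induced graph $H[T]$, their joining weights can be matched bijectively with differences at most $1$, and so can their cycle weights.
\end{definition}

The next lemma turns two such weightings into two metric spaces. It adds $m+1$ points, in such a way that a subset must omit $m+1$ points in a prescribed pattern before it can tell the spaces apart. The proof is in Appendix \ref{app:double}.

\begin{lemma}[Doubling Lemma]\label{lem:double}
Let $H$ be a graph on $s+t$ vertices, triangle-free if $m\ge2$. Let $w,w'$ be nonnegative edge weightings that differ on one edge $PQ$, by $L>0$, and agree elsewhere. Then there is a bijection $\phi:Z\to Y$ of distortion $L$, between Euclidean point clouds of $k+t$ points, with the following properties for $\lambda=\mathrm{RP}$.
\begin{enumerate}
\item $\lambda^m(T)=\lambda^m(\phi(T))$ whenever $|T|>s+t$.
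\item If $w,w'$ are close on every set of at least $s$ vertices containing $P$ and $Q$, then \eqref{eq:hyp} holds with $\epsilon=1$ whenever $|T|\ge s$. Consequently $\CR(k,m,t)\ge L$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:closure}
Let $k\ge m+3$. There is a bijection between two $k$-point spaces that preserves the Rips invariant $\lambda^m$ on all subsets of sizes $k-m,\dots,k$, but is not an isometry.
\end{corollary}
\begin{proof}
Apply part 1 with $t=0$ to a graph with one edge.
\end{proof}

Thus, at slack $0$, the smallest size $k-m-1$ cannot be dropped. We now answer Problem \ref{prob:one}.

\begin{theorem}\label{thm:rips}
For all $k>m\ge1$,
\[
\tfrac1{16}(k-m)^2\ \le\ \CR(k,m)\ \le\ 8(k-m)^2 .
\]
Moreover $\CR(k,m)\le 2k^2$, and $\CR(k,m)\ge\lfloor s^2/4\rfloor$ when $s\ge4$.
\end{theorem}
\begin{proof}
The upper bounds are Theorem \ref{thm:upper} with $t=0$. Comparing regular simplices of side lengths $1$ and $1+\epsilon$ shows that $\CR(k,m,t)\ge1$ always, which gives the lower bound when $s\le3$.

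For $s\ge4$, let $H$ be the complete bipartite graph with parts of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. It has $L=\lfloor s^2/4\rfloor\ge(s+1)^2/16$ edges. Fix an edge $PQ$ and a spanning tree of the connected graph $H-PQ$. Give the tree edges the weights $1,\dots,s-1$, with $s-1$ on an edge of the tree path from $P$ to $Q$. Give the other edges of $H-PQ$ the weights $s,\dots,L-1$. Finally, set $w(PQ)=0$ and $w'(PQ)=L$.

For $w$, the joining weights are $0,\dots,s-2$ and the cycle weights are $s-1,\dots,L-1$. For $w'$, they are $1,\dots,s-1$ and $s,\dots,L$. So the weightings are close on the whole vertex set, and the Doubling Lemma applies with $t=0$.
\end{proof}

For $m=1$, where RP and CP coincide, we can identify the leading term. The proof is in Appendix \ref{app:graph}.

\begin{theorem}\label{thm:graph}
For all $k\ge2$, we have $\binom{k-2}2\le \CR(k,1)\le\binom k2+1$.
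\end{theorem}

A Euclidean \v{C}ech filtration is determined by only $\binom k2$ distances, so one might expect a quadratic bound for it too. This is false, because the radii of its $m$-simplices can be spread evenly over about $k^{m+1}$ values. The construction is in Appendix \ref{app:cech}.

\begin{theorem}\label{thm:cech}
Suppose that $q=\bigl\lfloor\frac{k-m-4}{(m+1)(m+3)}\bigr\rfloor\geq 1$. Then
\[
\tfrac12\,q^{m+1}\le \CC(k,m)\le4S(k,m)+2,
\]
and the lower bound is witnessed by point clouds in $\R^{m+1}$. In particular, $\CC(k,m)=\Theta_m(k^{m+1})$.
\end{theorem}

\subsection{Topology Without Sparse Geometry}

We turn to Problem \ref{prob:two}. Spare points lower the Rips constant from quadratic to linear, at exactly the rate given by Theorem \ref{thm:upper}.

\begin{theorem}\label{thm:slack}
For $0\le t\le k-m-5$,
\[
\frac{(k-m+t)^2}{72(t+1)}\le \CR(k,m,t)\le\frac{8(k-m+t)^2}{t+1}.
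\]
For all $t\ge k-m-1$, we have $\CR(k,m,t)\le32(k-m)$.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem \ref{thm:upper} and monotonicity in $t$. For the lower bound, let $\beta=\lfloor(s+t)/2\rfloor-1$. Since $s\ge t+4$, we have $\beta\ge t+1$ and $\beta\ge(s+t+1)/6$. Split $s+t$ vertices into $P$, $Q$, and two sets $B_1,B_2$ of size at least $\beta$. The graph $K_{\beta,\beta}$ decomposes into $\beta$ perfect matchings. So between $B_1$ and $B_2$ there are edge-disjoint matchings $E_0,\dots,E_{L-1}$, each of size $t+1$, where
\[
L=\beta\Bigl\lfloor\frac{\beta}{t+1}\Bigr\rfloor\ge\frac{\beta^2}{2(t+1)}\ge\frac{(k-m+t)^2}{72(t+1)}.
\]
Give the edges of $E_i$ weight $i$. Join $P$ to all of $B_2$, and $Q$ to all of $B_1$, with weight $0$. Add the edge $PQ$, with $w(PQ)=0$ and $w'(PQ)=L$. The resulting graph is bipartite.

A set $T$ of at least $s$ vertices omits at most $t$ vertices, so it contains an edge of every $E_i$. If it also contains $P$ and $Q$, it is connected by edges of weight $0$ other than $PQ$. All joining weights are then $0$. The cycle weights consist of a common multiset containing $1,\dots,L-1$, together with $0$ for $w$ and $L$ for $w'$. Matching $0\mapsto1\mapsto\dots\mapsto L$ shows that the weightings are close, and the Doubling Lemma applies.
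\end{proof}

Spare points also remove the need for several subset sizes, which answers Problem \ref{prob:three}. The key is the following lemma, proved in Appendix \ref{app:single}.

\begin{lemma}\label{lem:single}
Let $k\ge2m+2$, and let $K,K'$ be simplicial complexes of dimension at most $m$ on a finite set $T$ with $|T|\ge k+m+1$. If their induced subcomplexes on every $k$-subset have equal Euler characteristics, then $K=K'$.
\end{lemma}

\begin{theorem}\label{thm:single}
Let $k\ge2m+2$ and $t\ge m+1$. Suppose that \eqref{eq:hyp} holds for all $k$-subsets of a set $U\subseteq Z$ of $k+t$ points. Then the distortion of $\phi$ on $U$ is at most
\[
\Bigl(\frac{4S(k+t,h)}{t-m}+2\Bigr)\epsilon .
\]
In particular, suppose that $|Z|\ge2k$ and that \eqref{eq:hyp} holds for all $k$-subsets of $Z$. Then $\phi$ has distortion at most $16k\epsilon$ for RP, and $O_m(k^m)\epsilon$ for CP.
\end{theorem}
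\begin{proof}
Suppose that a pair $e\subseteq U$ violates the bound. Lemma \ref{lem:count}, with $j=t-m-1$, gives a set $T\supseteq e$ of at least $k+m+1$ points that is quiet in a window, with midpoint $r$ say. Lemmas \ref{lem:quiet} and \ref{lem:single} give $K_f(T,r)=K_g(T,r)$. But only the first of these contains $e$, a contradiction. For the last statement take $t=k$, so that $t-m>k/2$.
\end{proof}

\begin{remark}
Unlike the linear bound in \cite{SWB}, Theorems \ref{thm:slack} and \ref{thm:single} assume no knowledge of any distance, and they allow $m>1$. The price is that they use many more subsets for each pair. Theorem \ref{thm:rips} shows that covering and closure alone cannot give a linear bound for fixed $m$.
\end{remark}

\subsection{Probabilistic and Ramsey-Type Results}

In very large spaces, and in particular in infinite ones, the dependence on $k$ disappears. The second part below shows that for $m=1$ this requires exponentially many points. The proof is in Appendix \ref{app:ramsey}.

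\begin{proposition}\label{prop:ramsey}
If $t\ge2^{400k}$, then $\CR(k,m,t)\le14$. On the other hand, for all $k\geq 2$ and $t\geq 0$,
\[
\CR(k,1,t)\ge\frac{k-5}{4\ln(k+t)}.
\]
\end{proposition}

\section{Conclusion}

The loss of geometric control in distributed persistence is real. Under the covering and closure properties it is quadratic in $k-m$ for Rips persistence, and of order $k^{m+1}$ for \v{C}ech persistence with $m$ fixed. It is caused by filtration values that hide the motion of an edge, and it shrinks when there are enough subsets to avoid those values. Several questions remain open.
\begin{itemize}
\item For fixed $m\ge2$, we place $\CR(k,m)/k^2$ asymptotically between $1/4$ and $2$, but do not determine a leading constant.
\item Our \v{C}ech bounds match only for fixed $m$ and slack $0$. We do not know the order when $m$ grows with $k$, or whether the bound $O_m(k^m)$ of Theorem \ref{thm:single} is sharp for $m\ge2$.
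\item We do not determine the exact rate at which $\CR(k,m,t)$ falls from linear to bounded as $t$ grows beyond $k-m$.
\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:double}}\label{app:double}

\begin{proof}
Form $Z$ from the vertex set of $H$ by replacing $P$ with two copies $P_0,P_1$, replacing $Q$ with two copies $Q_0,Q_1$, and adding a set $W$ of $m-1$ new points. Then $|Z|=k+t$. Let $\pi$ be the map from $Z\setminus W$ to the vertices of $H$ that identifies the copies. Choose $D$ larger than all weights of $w$ and $w'$, and let $M$ be large. We define metrics $\rho,\rho'$ on $Z$ by adding $M$ to the following weights.
\begin{itemize}
\item A pair meeting $W$ has weight $0$.
\item The pair $P_iQ_j$ has weight $w(PQ)$ if $i=j$, and $w'(PQ)$ otherwise, for $\rho$. These two values are exchanged for $\rho'$.
\item Any other pair that $\pi$ maps onto an edge of $H$ has the weight of that edge.
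\item All remaining pairs have weight $D$.
\end{itemize}
For large $M$, both are small perturbations of a regular simplex after rescaling, so both are Euclidean metrics. Let $Y=(Z,\rho')$ and let $\phi$ be the identity, which has distortion $L$. In either metric, the complex on $T\subseteq Z$ is discrete below scale $M$, and is the full $m$-skeleton from scale $M+D$ on. There are three cases.

\emph{Case 1: $T$ contains both or neither of $P_0,P_1$, or both or neither of $Q_0,Q_1$.} Exchanging the two copies is an isometry from $(Z,\rho)$ to $(Z,\rho')$ that preserves $T$. The barcodes are equal.

\emph{Case 2: $T$ meets $W$.} Then $m\ge2$. At scales in $[M,M+D)$, the edges outside $W$ form a triangle-free graph, since $\pi$ maps them to edges of $H$. Every clique therefore has at most $(m-1)+2$ vertices, and the $m$-skeleton is the whole Rips complex. That complex is a cone with apex in $W\cap T$, so it is contractible. The barcodes depend only on $|T|$, $M$, and $D$, and are again equal.

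\emph{Case 3: $T$ avoids $W$ and contains exactly one copy of each of $P$ and $Q$.} Then $\pi$ is injective on $T$, so $|T|\le s+t$. This proves part 1. For part 2, suppose $|T|\ge s$. At scales in $[M,M+D)$ the two filtrations are those of the graph $H[\pi(T)]$, with weights $M+w$ and $M+w'$ in some order. Each joining weight $u$ gives a bar $[0,M+u)$ in degree $0$. Each cycle weight $u$ gives a bar in degree $1$ that begins at $M+u$; it ends at $M+D$ if $m\ge2$, and is infinite if $m=1$. The remaining bars have endpoints in $\{0,M+D,\infty\}$ and do not depend on the weighting. Closeness thus gives $d_B\le1$.
\end{proof}

\begin{remark}
The same lower bounds hold for the unlabeled quasi-isometry distance of \cite{SWB}, which minimizes distortion over all maps. Add two points to $Z$, and give the new pairs the distinct lengths $M+D+2L,\,M+D+4L,\dots$ in both metrics. For large $M$, a map of distortion less than $L$ would be a bijection that fixes every new pair. It would then be the identity, whose distortion is $L$. The new pairs are covered by the two blocks obtained by omitting $\{P_0,P_1\}$ or $\{Q_0,Q_1\}$, and on these the metrics agree.
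\end{remark}

\section{Proof of Theorem \ref{thm:graph}}\label{app:graph}

\begin{proof}
The lower bound is at most $1$ when $k\le4$. For $k\ge5$, repeat the construction in the proof of Theorem \ref{thm:rips} with $H$ the complete graph on $s=k-2$ vertices. This is allowed because $m=1$, and it gives $L=\binom{k-2}2$.

For the upper bound, use the notation of Section \ref{sec:windows}, with $U$ a block of $k$ points. For a real function $F$ on the edges of $U$, let $F(T)$ be its sum over the edges in $T$. We claim that if $F(U)=0$, and $F(T)\ge0$ whenever $|T|\ge k-2$, then $F=0$. Indeed, the sum of $F(T)$ over the subsets of any fixed size is a multiple of $F(U)$. So $F(T)=0$ whenever $|T|\ge k-2$, and
\[
F(uv)=F(U)-F(U\setminus u)-F(U\setminus v)+F(U\setminus\{u,v\})=0 .
\]

Let $N_f(T,r)$ be the number of edges of $K_f(T,r)$. It equals $|T|-\beta_0^f(r)+\beta_1^f(r)$, where $\beta_i^f(r)$ are the Betti numbers of this graph. Let $|T|\ge k-2$ and $r\ge\epsilon$. All bars in degree $1$ are infinite, so $\beta_1^f(r)\le\beta_1^g(r+\epsilon)$. A degree $0$ bar of $g$ containing $r+\epsilon$ has length greater than $2\epsilon$, so it is matched to a bar containing $r$. Hence $\beta_0^g(r+\epsilon)\le\beta_0^f(r)$. Combining these, and then exchanging $f$ and $g$, we obtain
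\begin{equation}\label{eq:sandwich}
N_f(T,r)\le N_g(T,r+\epsilon)\le N_f(T,r+2\epsilon).
\end{equation}

Put $a'=\max(a,\epsilon)$, and suppose that $a'\le r<b-\epsilon$. Define functions on edges by
\[
F_1=\mathbf 1[g\le r+\epsilon]-\mathbf 1[f\le r],\qquad
F_2=\mathbf 1[f\le r+2\epsilon]-\mathbf 1[g\le r+\epsilon].
\]
By \eqref{eq:sandwich}, both have nonnegative sums on all sets of at least $k-2$ points. Neither is zero, since $F_1(e)=-1$ and $F_2(e)=1$. By the claim, the integers $F_1(U)$ and $F_2(U)$ are both positive. Their sum counts the edges with $f$-value in $(r,r+2\epsilon]$, so there are at least two such edges, and $e$ is not among them.

Let $J$ be the number of integers $i\ge0$ with $a'+2i\epsilon<b-\epsilon$. Taking $r=a'+2i\epsilon$ for each of them gives $2J\le\binom k2-1$. Therefore
\[
b\le a'+(2J+1)\epsilon\le a+\Bigl(\binom k2+1\Bigr)\epsilon. \qedhere
\]
\end{proof}

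\section{Proof of Theorem \ref{thm:cech}}\label{app:cech}

\begin{proof}
The upper bound is Theorem \ref{thm:upper}. For the lower bound, put $N=q^{m+1}$ and let $\delta>0$ be small. We measure filtration values by radius, which halves all bottleneck distances. We identify $\R^m$ with $\R^m\times\{0\}\subset\R^{m+1}$.

\emph{Step 1: a cluster with evenly spread radii.} Let $v_0,\dots,v_m$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^m$. For small $\xi=(\xi_0,\dots,\xi_m)$, the smallest ball containing the points $(1+\xi_i)v_i$ is their circumscribed ball, since the circumcenter stays inside the simplex. Its radius is a smooth symmetric function of $\xi$, equal to $1+\xi_0$ when all the $\xi_i$ agree. The radius is therefore
\[
1+\frac{\xi_0+\dots+\xi_m}{m+1}+O(|\xi|^2).
\]
For $0\le i\le m$ and $0\le j<q$, let $B_{ij}$ consist of $m+3$ points $(1+(m+1)\delta\alpha)v_i$, for fixed distinct numbers $\alpha\in(jq^i,\ jq^i+\frac1{m+1})$. Write an integer $0\le\nu<N$ in base $q$ as $\sum_ij_iq^i$. For small $\delta$, every simplex with one vertex in each of $B_{0j_0},\dots,B_{mj_m}$ has its radius in
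\[
\Omega_\nu=(1+\nu\delta,\ 1+(\nu+1)\delta).
\]
Fix a unit vector $u\in\R^m$ and translate all these sets by $10u$. Add further points of $\R^m$ near $10u$, to obtain a set $B$ of $k-m-4$ points within distance $2$ of $10u$.

\emph{Step 2: the moving edge.} Define $\eta>0$ by $\sqrt{1+\eta^2}=1+N\delta$, and take $\delta$ so small that $\eta\le1/2$. Let
\[
x=(-u,\eta),\qquad y=(u,\eta),\qquad y'=(u,-\eta),
\]
and let $I$ be a set of $m+2$ points of $\R^m$ within distance $1/2$ of the origin. Put $Z=\{x,y\}\cup I\cup B$, which has $k$ points. Let $\phi$ send $y$ to $y'$ and fix the other points. Write $e=\{x,y\}$, and let $f,g$ be the radius functions before and after applying $\phi$. The length of $e$ grows by $2N\delta$.

For $\tau\subseteq I$ we have $f(e\cup\tau)=1$ and $g(e\cup\tau)=1+N\delta$, because the balls with diameters $xy$ and $xy'$ both contain $I$. We claim that $f(\sigma)=g(\sigma)$ for every other simplex $\sigma$. This is clear if $y\notin\sigma$. If $y\in\sigma$ and $x\notin\sigma$, reflect in $\R^m$. There remains the case that $\sigma$ contains $e$ and a point $v\in B$.

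Let $z=(z_0,z_1)$ be the center of the smallest ball containing $\sigma\setminus y$. It lies in the convex hull of this set, so $0\le z_1\le\eta$. The radius is at most $7$, since $Z$ lies within distance $7$ of $5u$. As $\langle v,u\rangle\ge8$, we get $\langle z_0,u\rangle\ge1$. Hence
\[
|y-z|^2-|x-z|^2=-4\langle z_0,u\rangle<0,\qquad
|y'-z|^2-|x-z|^2=-4\langle z_0,u\rangle+4\eta z_1<0 .
\]
The ball thus contains $y$ and $y'$, and $f(\sigma)=f(\sigma\setminus y)=g(\sigma)$.

\emph{Step 3: only the top degree changes.} Let $T\subseteq Z$ omit at most $m+1$ points. If $e\not\subseteq T$, the two filtrations on $T$ agree. Otherwise let $p=|I\cap T|$, so that $1\le p\le m+2$. The untruncated \v{C}ech complexes on $T$ differ only for $1\le r<1+N\delta$. For these $r$, the complex of $f$ is the union of the complex of $g$ with the full simplex on $e\cup(I\cap T)$. These two pieces intersect in the faces of that simplex that do not contain $e$. The intersection is a cone with apex in $I\cap T$. By Mayer--Vietoris, the inclusion of the complex of $g$ into that of $f$ is an isomorphism on homology at every scale. Passing to the $m$-skeleton does not affect homology below degree $m$, so the barcodes in those degrees are equal.

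For $1\le r<1+N\delta$, the Euler characteristics of the $m$-skeleta satisfy
\[
\chi(K_f(T,r))-\chi(K_g(T,r))=\sum_{i=0}^{m-1}(-1)^{i+1}\binom pi=(-1)^m\mu,\qquad \mu=\binom{p-1}{m-1}\le\binom{m+1}2 .
\]
So the $m$th Betti number of $f$ exceeds that of $g$ by $\mu$ on this interval, and equals it elsewhere. All bars in degree $m$ are infinite. It follows that the birth times for $f$ are those for $g$, with $\mu$ copies of $1+N\delta$ replaced by $1$.

\emph{Step 4: the change is hidden.} Fix $\nu=\sum_ij_iq^i$, and suppose that $T$ omits $c_i$ points of $B_{ij_i}$, so that $\sum_ic_i\le m+1$. Consider the join of the discrete sets $B_{ij_i}\cap T$. Its space of $m$-cycles has dimension
\[
\prod_{i=0}^m(m+2-c_i)\ \ge\ (m+2)^m\Bigl(m+2-\sum_ic_i\Bigr)\ \ge\ (m+2)^m\ \ge\ \mu .
\]
All of its $m$-simplices enter during $\Omega_\nu$, so none of its nonzero cycles is present earlier. Thus at least $\mu$ bars in degree $m$ begin in $\Omega_\nu$. Select $\mu$ of them for each $\nu$; they occur for both $f$ and $g$.

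Match the $\mu$ extra births of $f$ at $1$ to the selected births of $g$ in $\Omega_0$. Match the selected births of $f$ in $\Omega_\nu$ to those of $g$ in $\Omega_{\nu+1}$, and those in $\Omega_{N-1}$ to the $\mu$ extra births of $g$ at $1+N\delta$. Match all other bars to themselves. No birth moves by more than $2\delta$.

In the original normalization, \eqref{eq:hyp} holds with $\epsilon=4\delta$ for all $|T|\ge s$, while the distortion is at least $2N\delta$. Hence $\CC(k,m)\ge N/2$.
\end{proof}

\section{Proof of Lemma \ref{lem:single}}\label{app:single}

\begin{proof}
Suppose that $K\ne K'$. Let $\tau$ be a simplex of largest size in the symmetric difference, and put $j=|\tau|\le m+1$. By symmetry, assume $\tau\in K\setminus K'$. For nonempty $\sigma\subseteq T$, put $c(\sigma)=(-1)^{|\sigma|}(\mathbf 1_K(\sigma)-\mathbf 1_{K'}(\sigma))$, which vanishes when $|\sigma|>j$. For each $j$-subset $\theta$ of $T$, define
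\[
F(\theta)=\sum_{\emptyset\ne\sigma\subseteq\theta}c(\sigma)\binom{k-|\sigma|}{j-|\sigma|}^{-1}.
\]
Inside a $k$-set $A$, a simplex $\sigma$ with $|\sigma|\le j$ lies in exactly $\binom{k-|\sigma|}{j-|\sigma|}$ sets of size $j$. Therefore
\[
\sum_{\theta\subseteq A}F(\theta)=\sum_{\emptyset\neq\sigma\subseteq A}c(\sigma)=\chi(K'[A])-\chi(K[A])=0 .
\]
Since $j\le k\le|T|-j$, the Gottlieb--Kantor theorem gives $F=0$. We obtain a contradiction by showing that $F(\tau)\ne0$.

Every face of $\tau$ lies in $K$. The family $\Delta=\{\alpha\subsetneq\tau:\tau\setminus\alpha\notin K'\}$ contains $\emptyset$ and is closed under taking subsets. Let $n_l$ count its members of size $l$. Then
\[
(-1)^jF(\tau)=\sum_{l\geq 0}(-1)^la_l,\qquad a_l=n_l\binom{k-j+l}{l}^{-1}.
\]
Counting inclusions between members of sizes $l$ and $l+1$ gives $(l+1)n_{l+1}\le(j-l)n_l$. Hence
\[
a_{l+1}\le\frac{j-l}{k-j+l+1}\,a_l\le\frac{j}{k-j+1}\,a_l .
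\]
The last factor is less than $1$, because $k\ge2j$. So the $a_l$ are nonincreasing, $a_1<a_0=1$, and the alternating sum is at least $a_0-a_1>0$.
\end{proof}

\section{Proof of Proposition \ref{prop:ramsey}}\label{app:ramsey}

\begin{proof}
For the upper bound, use the notation of Section \ref{sec:windows}, with $U$ a block, and suppose that $b-a>14\epsilon$. Then there are at least seven windows; fix seven of them. Label each real number by the one containing it, or by an eighth label if there is none. Color each $v\in U\setminus e$ by the labels of $f(xv)$, $f(yv)$, $g(xv)$, and $g(yv)$. Color each pair $uv$ by the labels of $f(uv)$ and $g(uv)$.

We have $|U\setminus e|\ge 8^4\cdot64^{64k}$. By the pigeonhole principle and Ramsey's theorem, there are $k-2$ points of one color all of whose pairs have one color. Together with $e$ they form a $k$-set whose edge values meet at most six of the seven windows. This set is $s$-roomy and quiet in a window, contradicting Lemma \ref{lem:roomy}.

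For the lower bound, put $n=k+t$ and $J=\lfloor(k-5)/(4\ln n)\rfloor$. The constant is always at least $1$, so we may assume $J\ge1$. Let $H$ be the complete graph on $P$, $Q$, and a set $B$ of $n-4$ further vertices. Give weight $0$ to the edges from $\{P,Q\}$ to $B$. Give the edges within $B$ independent uniform weights from $\{1,\dots,J\}$. Set $w(PQ)=0$ and $w'(PQ)=J+1$.

The probability that some $(k-4)$-subset of $B$ misses some weight in $\{1,\dots,J\}$ is at most
\[
J\,n^{k-4}\exp\Bigl(-\frac{(k-4)(k-5)}{2J}\Bigr)\le J\,n^{-(k-4)}<1 .
\]
Fix a weighting for which this does not happen. Any set of at least $s=k-2$ vertices containing $P$ and $Q$ is connected by edges of weight $0$ other than $PQ$, and has each of $1,\dots,J$ as a cycle weight. As in the proof of Theorem \ref{thm:slack}, $w$ and $w'$ are close on it. The Doubling Lemma gives $\CR(k,1,t)\ge J+1\geq (k-5)/(4\ln n)$.
\end{proof}

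\end{document}
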